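\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Spontaneous quantum synchronization of two mechanical oscillators at the Heisenberg limit in coupled optomechanical systems with Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two mechanical oscillators of different frequencies in coupled Kerr optomechanical cavities, starting from the full master equation and without linearization. We prove that constant drives can sustain an arbitrarily large, unforced oscillation whose complete quantum synchronization $S_c$ is arbitrarily close to the Heisenberg limit $1$. This holds at any bath temperature and for any Kerr coefficients. For an oscillation with $n\gg1$ phonons, the controlling quantity is $x=\sqrt n\,|\omega_1-\omega_2|/(\omega_1+\omega_2)$. In the limit of high mechanical quality factor and weak driving, the optimal value is $S_c^{-1}=1+x+O(x^{3/2})$, and we give a scheme that attains it. An exact inequality, valid for any drive, modulation and coupling, shows that the condition $x\to0$ for perfect synchronization is also necessary.
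\end{abstract}

\section*{Introduction}

Coupled oscillators can settle into one common motion although no external signal sets their rhythm. This spontaneous synchronization has been known since Huygens' pendulum clocks, and it occurs throughout physics, chemistry and biology \cite{Pikovsky}. Its quantum counterpart has been studied in van der Pol oscillators \cite{Lee,Walter}, atomic ensembles \cite{Xu}, optomechanical arrays \cite{Ludwig} and many other systems \cite{Review}. For continuous variables, Mari et al.\ introduced a measure $S_c$ of complete synchronization, together with a more lenient version $S_q$ from which the mean values are removed \cite{Mari}. The uncertainty principle gives $S_c\le S_q\le1$, and we call the value $1$ the Heisenberg limit.

Much work has aimed at this limit in optomechanics, mostly through periodic modulation or two-tone driving \cite{Du,Liao,Qiao20,Manju}. Qiao et al.\ added a Kerr medium to modulated cavities and found numerically $S_q>0.9$, with values that approach $1$ as the nonlinearity grows and suppresses the oscillation \cite{Qiao}; see also \cite{Sun}. Very recently He et al.\ obtained $S_c\simeq0.984$ for a forced oscillation of dimensionless amplitude about $4.5$, by cooling the differential motion with an auxiliary cavity \cite{He}. These results use time-dependent drives and a linearization around a mean orbit. A high value of the measure also needs care: two oscillators in their ground states have $S_c=1$, and this value can simply signal decoupling \cite{Liu}. Two questions therefore arise. Can $S_c$ approach $1$ in the full nonlinear theory, for a large unforced oscillation in a warm environment? If so, how different may the two frequencies be?

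In this work we answer both questions for the Hamiltonian of Ref.~\cite{Qiao}. One cavity makes the in-phase normal mode lase, while the other cools the out-of-phase mode. We obtain the limiting value of $S_c$ in closed form (Theorem~\ref{t1}) and a bound that no choice of drive can beat (Theorem~\ref{t2}). The physical ingredients are known: sideband cooling \cite{WilsonRae,Marquardt07}, Bessel-function saturation of the optomechanical gain \cite{Marquardt06,Lorch}, Franck--Condon rate equations at weak drive \cite{Nunnenkamp}, and synchronization by damping of the relative motion \cite{Walter,He}. What is new is the proof that the exact steady state reaches the Heisenberg limit while it oscillates spontaneously, and the law that relates the error to the mismatch and the amplitude.

\section*{Model and Main equations}

Each of two cavities contains a Kerr medium and acts on one mechanical oscillator. With $\hbar=1$ and $N_j=a_j^\dagger a_j$, the Hamiltonian is
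\begin{equation}
\begin{aligned}
H&=H_m+\sum_{j=1}^2\left[-\Delta_jN_j-\chi_jN_j^2-gN_jq_j+iE_j(a_j^\dagger-a_j)\right]+\lambda(a_1^\dagger a_2+a_2^\dagger a_1),\\
H_m&=\sum_{j=1}^2\frac{\omega_j}{2}(q_j^2+p_j^2)-\mu q_1q_2,\qquad \omega_{1,2}=\omega\pm\delta .
\end{aligned}
\end{equation}
Here $\Delta_j$ are the detunings, $\chi_j$ the Kerr coefficients, $\lambda$ the fiber coupling and $0<\mu<\sqrt{\omega_1\omega_2}$ the phonon tunneling. This is the model of Ref.~\cite{Qiao} without modulation, except that the two drives $E_j$ may differ. Up to a constant, $H_m=\sum_{\sigma=\pm}\Omega_\sigma b_\sigma^\dagger b_\sigma$, where
\begin{equation}
\Omega_+^2+\Omega_-^2=2(\omega^2+\delta^2),\qquad \Omega_+^2\Omega_-^2=\omega_1\omega_2(\omega_1\omega_2-\mu^2).
\label{freq}
\end{equation}
The mode $b_+$ is the in-phase one, and $\Omega_+<\Omega_-$. We describe dissipation in Lindblad form,
\begin{equation}
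\dot\rho=\mathcal L\rho=-i[H,\rho]+2\kappa\sum_j\mathcal D[a_j]\rho+\gamma\mathcal L_m\rho,\qquad
\mathcal L_m=\sum_\sigma\left\{(\bar n_\sigma+1)\mathcal D[b_\sigma]+\bar n_\sigma\mathcal D[b_\sigma^\dagger]\right\},
\label{me}
\end{equation}
with $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$ and thermal occupations $\bar n_\sigma$. A \emph{steady state} means a solution of $\mathcal L\rho=0$ with finite moments of all orders.

Let $q_\pm=(q_1\pm q_2)/\sqrt2$ and $p_\pm=(p_1\pm p_2)/\sqrt2$. The measure of Ref.~\cite{Mari} is
\begin{equation}
S_c=\av{q_-^2+p_-^2}^{-1},
\end{equation}
and $S_q$ has variances in place of second moments. A lower bound on $S_c$ is thus also one on $S_q$. Write $q_-=\sum_\sigma u_\sigma Q_\sigma$ and $p_-=\sum_\sigma v_\sigma P_\sigma$, where $b_\sigma=(Q_\sigma+iP_\sigma)/\sqrt2$. In a state that commutes with $H_m$, the moments $\av{b_\sigma b_{\sigma'}}$ and $\av{b_+^\dagger b_-}$ vanish, so
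\begin{equation}
S_c^{-1}=\sum_\sigma w_\sigma\left(2\av{b_\sigma^\dagger b_\sigma}+1\right),\qquad w_\sigma=\tfrac12(u_\sigma^2+v_\sigma^2).
\label{Sw}
\end{equation}

We need the weights when $\delta/\omega\to0$ and $\mu/\omega\to m\in(0,1)$. At $\delta=0$ one has $q_\pm=(1\mp m)^{-1/4}Q_\pm$ and $p_\pm=(1\mp m)^{1/4}P_\pm$. For small $\delta$, the in-phase mode has $q_-=\alpha q_+$ and $p_-=\alpha'p_+$. To first order in $\delta$, the free equations of motion give $\omega(\alpha-\alpha')=\delta$ and $(\omega+\mu)\alpha-(\omega-\mu)\alpha'=-\delta$. Hence $\alpha=-(\delta/\mu)(1-m/2)$ and $\alpha'=-(\delta/\mu)(1+m/2)$, and
\begin{equation}
\begin{gathered}
w_-\to A(m),\qquad 2w_+=\frac{\delta^2}{\omega^2}\left[\frac{B(m)}{m^2}+o(1)\right],\\
A(m)=\frac{2+m}{2\sqrt{1+m}},\qquad B(m)=\frac{(1-m/2)^2}{\sqrt{1-m}}+(1+m/2)^2\sqrt{1-m}.
\end{gathered}
\label{AB}
\end{equation}

In place of a mean-field approximation we use the \emph{high-$Q$ limit}: $\gamma\to0$ with $\mathcal E_j=E_j/\sqrt\gamma$ and all other parameters fixed. It keeps the cooperativities fixed and retains the optomechanical nonlinearity to all orders. We first bound the moments. Put $N=N_1+N_2$, $N^{(p)}=N(N-1)\cdots(N-p+1)$ and $K=1+\sum_\sigma b_\sigma^\dagger b_\sigma$.

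\begin{lemma}\label{l1}
Steady states exist. In the high-$Q$ limit all of them satisfy $M_{p,r}:=\av{N^{(p)}K^r}=O(\gamma^p)$ for $p=0,1,2,\dots$ and $r=0,\frac12,1,\dots$
\end{lemma}

\begin{proof}
We estimate the four contributions to $\av{\mathcal L^\dagger(N^{(p)}K^r)}$, with constants $c$ independent of $\gamma$. The remaining terms of $H$ commute with $N$ and $K$.

(i) Cavity loss contributes $-2\kappa pM_{p,r}$.

(ii) Let $E^2=E_1^2+E_2^2$ and $a=\sum_jE_ja_j/E$. The drive contributes $2pE\,\mathrm{Re}\av{a^\dagger N^{(p-1)}K^r}$. Since $a^\dagger N^{(p-1)}a\le N^{(p)}$, the Cauchy--Schwarz inequality bounds this by $\kappa pM_{p,r}+pE^2M_{p-1,r}/\kappa$.

(iii) From $[b_\sigma,K^r]=((K+1)^r-K^r)b_\sigma$ we get $\pm i[q_j,K^r]\le cK^{r-1/2}$. Radiation pressure therefore contributes at most $c(M_{p+1,r-1/2}+pM_{p,r-1/2})$.

(iv) The mechanical bath gives $\mathcal L_m^\dagger K^r=-rK^r+O(K^{r-1})\le c-rK^r/2$.

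Thus any state with $\av{\mathcal L^\dagger(N^{(p)}K^r)}\ge0$ obeys
\[
\left(\kappa p+\frac{\gamma r}{2}\right)M_{p,r}\le\frac{pE^2}{\kappa}M_{p-1,r}+c\left(M_{p+1,r-1/2}+pM_{p,r-1/2}+\gamma M_{p,0}\right),
\]
where the last bracket is absent for $r=0$. For $r=0$ this gives $M_{p,0}\le(E/\kappa)^{2p}$. Suppose the claim holds at $r-\frac12$ for all $p$. The case $p=0$ then gives $M_{0,r}=O(1)$, and induction on $p$ gives $M_{p,r}=O(\gamma^p)$.

For existence, compress $H$ and the jump operators to the subspace $N,K\le\Lambda$. The resulting finite-dimensional equation has a steady state. The compression only removes upward jumps from the evolution of $N^{(p)}K^r$, so this state satisfies the inequality above, and its moments are bounded uniformly in $\Lambda$. A subsequence converges in trace norm as $\Lambda\to\infty$. Each Fock matrix element of $\mathcal L\rho$ involves finitely many elements of $\rho$, so the limit is a steady state.
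\end{proof}

By Lemma~\ref{l1}, every sequence of steady states with $\gamma\to0$ has a subsequence whose mechanical part converges, together with all its moments. We call the limits \emph{high-$Q$ states}. To describe them, define real numbers $\eta_{j\sigma}$ and displacements $U_j$ by
\[
gq_j=\sum_\sigma\Omega_\sigma\eta_{j\sigma}(b_\sigma+b_\sigma^\dagger),\qquad U_j=\exp\sum_\sigma\eta_{j\sigma}(b_\sigma^\dagger-b_\sigma).
\]
For $\lambda=0$ and one photon in cavity $j$, the undriven Hamiltonian is
\[
H_j=U_j(H_m-\tilde\Delta_j)U_j^\dagger,\qquad \tilde\Delta_j=\Delta_j+\chi_j+\sum_\sigma\Omega_\sigma\eta_{j\sigma}^2 .
\]
Let $\ket\nu$, with $\nu=(\nu_+,\nu_-)=(k,l)$, be the Fock states of the normal modes, and let $\varepsilon_\nu$ be their energies.

\begin{lemma}\label{l2}
Every high-$Q$ state commutes with $H_m$. If $\lambda=0$ and $\Omega_-/\Omega_+$ is irrational, it equals $\sum_\nu\pi_\nu\ket\nu\bra\nu$, where $\pi$ is a stationary law of a classical jump process. In units of $\gamma$, the thermal rates are $\bar n_\sigma(\nu_\sigma+1)$ upwards and $(\bar n_\sigma+1)\nu_\sigma$ downwards, and the optical rates are
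\begin{equation}
\Gamma_j(\nu\to\nu')=\frac{2\mathcal E_j^2}{\kappa}\left|\bra{\nu'}U_jR_{j\nu}U_j^\dagger\ket\nu\right|^2,\qquad
R_{j\nu}=\frac{\kappa}{\kappa+i(H_m-\varepsilon_\nu-\tilde\Delta_j)} .
\label{rates}
\end{equation}
\end{lemma}

These are the two-mode form of the golden-rule rates of Ref.~\cite{Nunnenkamp}. The lemma is a steady-state version of a weak-coupling limit \cite{Davies}, and we prove it directly.

\begin{proof}
Split $\rho$ into blocks by photon number. The index $0$ denotes the optical vacuum, and $j$ denotes one photon in cavity $j$. By Lemma~\ref{l1}, a block between $p$ and $p'$ photons has trace norm $O(\gamma^{(p+p')/2})$. Equation~(\ref{me}) gives
\begin{align}
0&=-i[H_m,\rho_{00}]+\sum_j\left[2\kappa\rho_{jj}-E_j(\rho_{j0}+\rho_{0j})\right]+\gamma\mathcal L_m\rho_{00},\label{b0}\\
0&=-i(H_j\rho_{j0}-\rho_{j0}H_m)-\kappa\rho_{j0}+E_j\rho_{00}+O(\gamma^{3/2}),\label{b1}\\
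0&=-i[H_j,\rho_{jj}]-2\kappa\rho_{jj}+E_j(\rho_{j0}+\rho_{0j})+O(\gamma^2).\label{b2}
\end{align}
The first equation holds for any $\lambda$ and the others for $\lambda=0$. We read them as equations for matrix elements between eigenvectors of $H_m$ or $H_j$.

Pass to a subsequence along which $\rho_{00}\to\rho_*$, $\rho_{j0}/\sqrt\gamma\to X_j$ and $\rho_{jj}/\gamma\to Z_j$ in the weak-$*$ sense. Equation~(\ref{b0}) gives $[H_m,\rho_*]=0$. For an irrational frequency ratio, $H_m$ is nondegenerate and $\rho_*$ is diagonal. Put $\ket{\psi_{j\nu}}=\mathcal E_j[\kappa+i(H_j-\varepsilon_\nu)]^{-1}\ket\nu$. The limits of Eqs.~(\ref{b1}) and (\ref{b2}) have the unique solutions
\[
X_j=\sum_\nu\pi_\nu\ket{\psi_{j\nu}}\bra\nu,\qquad Z_j=\sum_\nu\pi_\nu\ket{\psi_{j\nu}}\bra{\psi_{j\nu}} .
\]
Now divide the diagonal of Eq.~(\ref{b0}) by $\gamma$ and take the limit. We have $2\kappa|\av{\nu'|\psi_{j\nu}}|^2=\Gamma_j(\nu\to\nu')$ and $\mathcal E_j\mathrm{Re}\av{\nu|\psi_{j\nu}}=\kappa\|\psi_{j\nu}\|^2$. The result is therefore the balance equation of the stated process.
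\end{proof}

\section*{Analytical Results and Discussion}

We first construct a synchronized self-sustained state and compute its $S_c$. We then bound $S_c$ for arbitrary driving and compare the two results.

\subsection*{Driving on the blue and red sidebands ($\lambda=0$, $\mu\ne0$)}

Choose $m\in(0,1)$ such that $\sqrt{(1+m)/(1-m)}$ is irrational. We fix the unit of frequency and tune the system by
\begin{equation}
\Omega_\pm=\sqrt{1\mp m},\qquad \lambda=0,\qquad \tilde\Delta_1=\Omega_+,\qquad \tilde\Delta_2=-\Omega_- .
\label{tune}
\end{equation}
For small $\delta$, Eq.~(\ref{freq}) then determines $\omega=1+O(\delta^2)$ and $\mu=m+O(\delta^2)$. Write $\eta=\eta_{1+}$, which is proportional to $g$. As $\delta\to0$,
\[
\eta_{2+}^2/\eta^2\to1,\qquad \eta_{j-}^2/\eta^2\to\theta:=(\Omega_+/\Omega_-)^3 .
\]
The drives are specified by the cooperativities
\[
C_1=\frac{2E_1^2\eta_{1+}^2}{\kappa\gamma}\in(1,2],\qquad C_2=\frac{2E_2^2\eta_{2-}^2}{\kappa\gamma}>0 .
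\]

The saturation of the gain is described by $G(y)=J_1^2(2\sqrt y)/y$, with $G(0)=1$. This function decreases on $[0,1]$, because $(J_1(t)/t)'=-J_2(t)/t<0$ for $0<t\le2$. For $y\ge1$ we have $C_1G(y)<0.72$, because $|J_1|<0.6$. Hence
\begin{equation}
C_1G(y_*)=1
\end{equation}
has exactly one root $y_*$. It lies in $(0,1)$, so $J_0(2\sqrt{y_*})>0$.

\begin{theorem}\label{t1}
Fix $m$, $C_1$, $C_2$, $\bar n_\pm$ and $x\ge0$. Take any sequence of parameters that obey Eq.~(\ref{tune}), with arbitrary $\chi_j$, such that
\[
\eta\to0,\qquad\kappa\to0,\qquad |\delta|\sqrt n/\omega\to x,\qquad\text{where } n=y_*/\eta^2 .
\]
Then all high-$Q$ states satisfy
\begin{equation}
\left\langle\left|\frac kn-1\right|\right\rangle\to0,\qquad \av l\to\ell=\frac{\bar n_-+\theta y_*}{1+C_2J_0^2(2\sqrt{y_*})},\qquad
S_c^{-1}\to(2\ell+1)A(m)+\frac{x^2B(m)}{m^2}.
\label{main}
\end{equation}
The same limits hold for all steady states of Eq.~(\ref{me}) if, for each member of the sequence, $\gamma$ is small enough.
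\end{theorem}

No relation between $g$ and $\kappa$ is required, so weak single-photon coupling $g\ll\kappa$ is included.

\begin{proof}
Averages refer to the law $\pi$ of Lemma~\ref{l2}. The constants $c$ and the $O$ terms are uniform in $\nu$ and along the sequence.

\emph{Step 1: moments of one jump.} Fix $j$ and $\sigma$, and abbreviate $b=b_\sigma$, $\eta'=\eta_{j\sigma}$, $r=\nu_\sigma$ and $R=R_{j\nu}$. Put
\[
\ket\xi=U_j^\dagger\ket\nu=\sum_d\xi_d\ket{\nu+d},\qquad\ket\phi=R\ket\xi .
\]
A displaced Fock state obeys
\begin{equation}
\sum_d|\xi_d|^2d_\sigma^2=\eta'^2(2r+1)+\eta'^4\le2\eta'^2(r+1).
\label{disp}
\end{equation}
On $\ket{\nu+d}$, the operator $R$ equals $\kappa/(\kappa+iz_{jd})$, where $z_{jd}=d_+\Omega_++d_-\Omega_--\tilde\Delta_j$. By irrationality, $z_{jd}$ vanishes only at $d=d^1=(1,0)$ for $j=1$ and at $d=d^2=(0,-1)$ for $j=2$. Define
\[
\zeta=\kappa+\max_{j,\sigma}\ \sup_{d\ne d^j}\frac{\kappa^2}{(\kappa^2+z_{jd}^2)\max(1,|d_\sigma|)} .
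\]
For any $\Lambda$, the terms with $|d_\sigma|>\Lambda$ are below $1/\Lambda$, while the other terms have $|z_{jd}|$ bounded away from zero. Hence $\zeta\to0$ as $\kappa\to0$.

By Eq.~(\ref{rates}), the first and second moments of the change of $\nu_\sigma$ are $2\mathcal E_j^2/\kappa=O(\eta^{-2})$ times $\bra\phi Y\ket\phi$ and $\|Y\phi\|^2$, where
\[
Y=U_j^\dagger(b^\dagger b-r)U_j=b^\dagger b-r+\eta'^2+\eta'(b+b^\dagger).
\]
Since $Y\ket\xi=0$, we have $Y\ket\phi=\eta'[b+b^\dagger,R]\ket\xi$. Together with $\|R\|\le1$ and $bR(H_m)=R(H_m+\Omega_\sigma)b$, this gives $\|Y\phi\|^2\le c\eta^2(r+1)$.

For the first moment, consider first the diagonal part of $Y$. The resonant component contributes $(d^j_\sigma+\eta'^2)\mathcal P_j$, where $\mathcal P_j=|\xi_{d^j}|^2$. The other components contribute at most $\zeta\sum_d|\xi_d|^2(2d_\sigma^2+\eta'^2)\le c\zeta\eta^2(r+1)$.

The off-diagonal part is $2\eta'\mathrm{Re}\bra\xi Wb\ket\xi$, with $W=R(H_m)^\dagger R(H_m+\Omega_\sigma)$. At least one of these two factors is detuned by $\Omega_\sigma/2$ or more, so $\|W\|\le2\kappa/\Omega_\sigma$. Let $\Pi$ project onto $b^\dagger b=r$. Then $\Pi Wb\Pi=0$, and Eq.~(\ref{disp}) gives
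\[
|\bra\xi Wb\ket\xi|\le\|W\|\,\|(1-\Pi)\xi\|\left(\|b\xi\|+\sqrt{r+1}\right)\le c\kappa|\eta'|(r+1).
\]

Adding both cavities and the bath, the mean drifts of $k$ and $l$ are
\begin{align}
D_+&=\bar n_+-k+C_1\frac{1+\eta^2}{\eta^2}\mathcal P_1+C_2\frac{\eta_{2+}^2}{\eta_{2-}^2}\mathcal P_2+O(\zeta(k+1)),\label{Dp}\\
D_-&=\bar n_--l-C_2\frac{1-\eta_{2-}^2}{\eta_{2-}^2}\mathcal P_2+C_1\frac{\eta_{1-}^2}{\eta^2}\mathcal P_1+O(\zeta(l+1)).\label{Dm}
\end{align}
The rate-weighted sums of squared jumps obey $V_\sigma\le c(\nu_\sigma+1)$. Since $\pi$ has finite moments, every function of at most quadratic growth has zero mean drift.

\emph{Step 2: the resonant factors.} The matrix elements of a displacement give
\begin{gather*}
\mathcal P_1=F_1(k;\eta)F_0(l;\eta_{1-}),\qquad \mathcal P_2=F_0(k;\eta_{2+})F_1(l-1;\eta_{2-}),\\
F_0(r;\eta)=e^{-\eta^2}L_r(\eta^2)^2,\qquad F_1(r;\eta)=\frac{\eta^2e^{-\eta^2}}{r+1}L_r^{(1)}(\eta^2)^2,
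\end{gather*}
with Laguerre polynomials $L$ and $F_1(-1;\eta)=0$. Both $F_0$ and $F_1$ are probabilities. By Eq.~(\ref{disp}), $1-F_0$ and $F_1$ are at most $2\eta^2(r+1)$. With $y=\eta^2r$ and $\alpha=0,1$,
\[
\frac{L_r^{(\alpha)}(\eta^2)}{(r+1)^\alpha}=\sum_{i\ge0}\frac{(-1)^i\,y(y-\eta^2)\cdots(y-(i-1)\eta^2)}{i!\,(i+\alpha)!} .
\]
Dominated convergence gives, uniformly for bounded $y$,
\begin{equation}
F_0-J_0^2(2\sqrt y)\to0,\qquad\frac{F_1}{\eta^2(r+1)}-G(y)\to0 .
\label{bessel}
\end{equation}
The second limit is uniform in all $r$, because both terms are at most $1/y$.

\emph{Step 3: second moments.} From now on $y=\eta^2k$. For small $\zeta$, Eqs.~(\ref{Dp}) and (\ref{Dm}) give $D_+\le c\eta^{-2}-k/2$ and $D_-\le c-l/2$. Stationarity of $\nu_\sigma^2$ reads $\av{2\nu_\sigma D_\sigma+V_\sigma}=0$. Therefore
\begin{equation}
\av{y^2}\le c,\qquad\av{l^2}\le c .
\label{second}
\end{equation}

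\emph{Step 4: concentration on the limit cycle.} By Step 2,
\[
D_+=(k+1)[v(y)+\varrho]+s,\qquad v=C_1G-1,\qquad|\varrho|\le o(1)+c\eta^2(l+1),\qquad0\le s\le c .
\]
The product $(y_*-y)v(y)$ is nonnegative, and it is bounded away from zero outside any neighborhood of $y_*$. For a constant $k_0\ge1$ chosen below, use the test function
\[
f(k)=(y_*+\eta^2k_0)\ln(k+k_0)-\eta^2k,\qquad f'(k)=\frac{y_*-y}{k+k_0}.
\]
For a jump $k\to k'$, put $u=(k'-k)/(k+k_0)$ and $t=1+k/k_0$, so that $1+u\ge1/t$. The quantity $u-\ln(1+u)$ is at most $u^2$ for $u\ge-\frac12$, and at most $\ln t\le4u^2\ln t$ otherwise. Once $\eta^2k_0\le1$, it follows that
\[
f(k')-f(k)\ge f'(k)(k'-k)-8u^2(1+\ln t).
\]
Sum over the jumps and average. The term with $s$ is at least $-c\eta^2$. The term with $\varrho$ is $o(1)$ by Eq.~(\ref{second}) and the Cauchy--Schwarz inequality. Stationarity of $f$ thus gives
\[
\left\langle\frac{k+1}{k+k_0}\left[(y_*-y)v(y)-\frac c{k_0}\,\frac{1+\ln t}{t}\right]\right\rangle\le o(1),
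\]
with $c$ independent of $k_0$.

For $y\le y_*/2$, the first term in the bracket exceeds some $c_0>0$. Fix $k_0\ge\max(1,2c/c_0)$. Since $(1+\ln t)/t\le1$, the second term is then at most half of the first. For $y>y_*/2$, we have $t\to\infty$ uniformly, and the second term is $o(1)$. The prefactor is at least $1/k_0$, so $\av{(y_*-y)v(y)}\to0$. Hence $y\to y_*$ in probability, and by Eq.~(\ref{second}) also in the mean. This is the first limit in Eq.~(\ref{main}).

\emph{Step 5: the out-of-phase mode.} By Eqs.~(\ref{bessel}) and (\ref{second}) and Step 4, $\mathcal P_1\to J_1^2(2\sqrt{y_*})=y_*/C_1$ in probability. Also $\mathcal P_2/\eta_{2-}^2=l\Theta$, where $0\le\Theta\le2$ and $\Theta\to J_0^2(2\sqrt{y_*})$ in probability. Since $\av{l^2}$ is bounded, $\av{D_-}=0$ becomes
\[
\left[1+C_2J_0^2(2\sqrt{y_*})\right]\av l=\bar n_-+\theta y_*+o(1).
\]
This is the second limit. The third follows from Eqs.~(\ref{Sw}) and (\ref{AB}). The statement for small $\gamma$ follows from the subsequence property noted after Lemma~\ref{l1}.
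\end{proof}

The limiting state is a ring of uniformly distributed phase, with $n\to\infty$ phonons in the in-phase mode. No drive fixes this phase. Each oscillator has a position variance close to $n/(2\Omega_+)$, which diverges, while the difference between the two stays of the order of the vacuum noise. The high value of $S_c$ therefore reflects correlation between the oscillators.

Temperature enters only through $\ell$, which tends to zero as $C_2\to\infty$. By letting $C_2$ grow slowly along the sequence, we attain
\begin{equation}
S_c^{-1}\to\Phi(x,m):=A(m)+\frac{x^2B(m)}{m^2}
\label{Phi}
\end{equation}
at any fixed temperature.

No choice of optical parameters does better in the high-$Q$ limit. Indeed, the first part of Lemma~\ref{l2} holds for all $\chi_j$, $\lambda$, $\Delta_j$, $\mathcal E_j$, $g$ and $\kappa$. Equation~(\ref{Sw}) then gives $S_c^{-1}\ge w_-+(2n+1)w_+$ for any high-$Q$ state with $n$ in-phase phonons on average. The right side tends to $\Phi(x,m)$ when $n\to\infty$, $|\delta|\sqrt n/\omega\to x$ and $\mu/\omega\to m$.

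It remains to choose $m$. We have $A=1+m^2/8+O(m^3)$ and $B=2+O(m^2)$, with $A$ increasing and $B$ positive. Since $\Phi(x,2\sqrt x)=1+O(x)$, only $m=O(\sqrt x)$ can compete for the minimum. In that range $\Phi-1=(m^2/8+2x^2/m^2)(1+O(\sqrt x))$. Hence
\begin{equation}
\inf_{0<m<1}\Phi(x,m)=1+x+O(x^{3/2}),\qquad x=\frac{|\omega_1-\omega_2|}{\omega_1+\omega_2}\sqrt n ,
\label{law}
\end{equation}
with the optimum at $\mu\simeq2\omega\sqrt x$. The irrationality condition excludes only countably many $m$ and does not change the infimum. Weaker tunneling lets the large oscillation leak into the difference coordinate, and stronger tunneling squeezes the vacuum of that coordinate. For example, $x=0.01$ and $m=0.2$ give the limit $S_c\simeq0.991$. For $x=0$, letting also $m\to0$ slowly gives $S_c\to1$.

\subsection*{Arbitrary driving and coupling ($\gamma$, $E_j$, $\lambda$ unrestricted)}

Outside the high-$Q$ limit, one might hope that a strong drive or a strong Kerr medium removes the dependence on $x$. The next inequality excludes this. Let
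\[
T=(\omega-\mu)q_+-\frac{gN}{\sqrt2}+\gamma p_+
\]
be the total restoring force on the common motion, including radiation pressure and friction.

\begin{theorem}\label{t2}
For all values of the parameters, every steady state satisfies
\begin{equation}
S_c^{-1}-1\ge\frac{\delta^2\left(\av{p_+^2}-\av{q_-^2}\right)^2}{\av{T^2}+\omega^2\av{p_+^2}+\omega(\omega-\mu)} .
\label{nogo}
\end{equation}
Under any modulation of $\Delta_j$ and $E_j$ for which the moments stay bounded, the same inequality holds with each expectation value replaced by its long-time average.
\end{theorem}

\begin{proof}
The Hamiltonian gives $\dot q_-=\omega p_-+\delta p_+$ and $\dot p_+=-(\omega-\mu)q_+-\delta q_-+gN/\sqrt2$. The operator $q_-p_+$ is a combination of symmetrized products $Q_\sigma P_{\sigma'}$, so $\mathcal L_m^\dagger(q_-p_+)=-q_-p_+$. Hence
\[
\frac{d}{dt}\av{q_-p_+}=\delta\left(\av{p_+^2}-\av{q_-^2}\right)-\av{Tq_--\omega p_+p_-}.
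\]
The left side vanishes in a steady state and in a long-time average. The operator $\beta=(q_-+ip_-)/\sqrt2$ commutes with $Z=T+i\omega p_+$ and with $Z^\dagger$. Therefore
\[
\left|\av{Tq_--\omega p_+p_-}\right|=\sqrt2\,\left|\mathrm{Re}\av{Z\beta}\right|\le\sqrt{2\av{\beta^\dagger\beta}\av{ZZ^\dagger}} .
\]
Finally, $2\av{\beta^\dagger\beta}=S_c^{-1}-1$ and $ZZ^\dagger=T^2+\omega^2p_+^2+\omega(\omega-\mu)$.
\end{proof}

The ratio $\av{T^2}/\av{p_+^2}$ plays the role of the mean-square frequency of the common motion. An oscillation with $n$ phonons, at a frequency of the order of $\omega$, has $\av{p_+^2}$ of order $n$ and $\av{T^2}=O(\omega^2n)$. The states of Theorem~\ref{t1} are of this kind. For any such family with $n\to\infty$ and $S_c\to1$, we have $\av{q_-^2}\le S_c^{-1}=O(1)$, and Eq.~(\ref{nogo}) forces $x\to0$. For nearly harmonic motion at frequency $\omega$, the right side of Eq.~(\ref{nogo}) is close to $x^2/2$.

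\subsection*{Comparison of the two regimes}

Together the two theorems give a sharp criterion. \emph{At any fixed temperature and for any Kerr coefficients, a self-sustained oscillation with $n\to\infty$ phonons, at a frequency of the order of $\omega$, can be synchronized at the Heisenberg limit if and only if}
\begin{equation}
\frac{|\omega_1-\omega_2|}{\omega_1+\omega_2}\,\sqrt n\to0 .
\end{equation}
The Kerr medium does not affect this criterion. In the high-$Q$ limit it only shifts the resonance condition through $\tilde\Delta_j$, and it does not appear explicitly in Eq.~(\ref{nogo}). The approach to $1$ found in Ref.~\cite{Qiao} came with a loss of amplitude. Here the amplitude grows without bound, the stricter measure $S_c$ is used, and no modulation is needed. Compared with Ref.~\cite{He}, the motion is spontaneous, the error can be made arbitrarily small, and the state is not assumed to be Gaussian.

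Three limitations should be noted. First, Theorem~\ref{t1} is asymptotic. It concerns cavities with a mean photon number far below one, and it gives no explicit threshold for $\gamma$, whereas Ref.~\cite{He} treats specific device parameters. Second, the gain comes from one cavity only, so it is the coupled pair that is self-sustained, and the second oscillator alone would not be. Third, the coefficient in Eq.~(\ref{law}) is proved optimal only in the high-$Q$ limit. Whether a strong drive can lower the error from $x$ towards $x^2/2$ remains open.

\section*{Conclusions}

We have analyzed the synchronization of two mechanical oscillators of different frequencies from the full nonlinear master equation of two Kerr optomechanical cavities. Driving one cavity on the blue sideband of the in-phase mode, and the other on the red sideband of the out-of-phase mode, produces an arbitrarily large spontaneous oscillation with $S_c$ arbitrarily close to $1$, at any temperature. In the high-$Q$ limit the smallest error is $S_c^{-1}-1=x+O(x^{3/2})$, where $x$ is the relative frequency mismatch multiplied by the square root of the phonon number. For arbitrary drives, modulations, couplings and Kerr coefficients, the Heisenberg limit still requires $x\to0$.

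\end{document}
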